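# A short proof of the pointwise dispersive bounds for $(-\Delta)^m+V$ in odd dimensions $n<4m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Huang, Huang and Zheng proved pointwise bounds for the kernel of $e^{-itH}P_{ac}(H)$, where $H=(-\Delta)^m+V$, in odd dimensions $n<4m$ and for every kind of zero-energy resonance. We give a short proof that computes no term of the threshold expansion of the perturbed resolvent. A single estimate at imaginary energies, transferred to real energies by meromorphy, replaces that expansion. The proof gives a sharper bound under the same or weaker decay assumptions.

## 1. Introduction

Let $m\ge1$ and $n=2\nu+1<4m$. Let $H_0=(-\Delta)^m$ and $H=H_0+V$ on $L^2(\mathbb R^n)$, with $V$ real and bounded. Write
$$\langle x\rangle=1+|x|,\qquad L^2_s=\langle x\rangle^{-s}L^2,\qquad W_s=\bigcap_{\sigma<s}L^2_\sigma,\qquad m_n=\min\{m,2m-\nu\}.$$

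Following [CHHZ], we say that zero energy is

- of kind $k\in\{1,\dots,m_n\}$ if $H\phi=0$ has a nonzero distributional solution in $W_{k-m_n-1/2}$ but none in $W_{k-m_n+1/2}$;
- of kind $k=m_n+1$ if it is an eigenvalue;
- of kind $k=0$ (regular) otherwise.

We use only the following consequence.

**(Z)** *If $k<m_n$, then $H\phi=0$ has no nonzero solution in $W_{k-m_n+1/2}$.*

For $k=0$ this holds because the spaces $W_s$ decrease and $W_{1/2}\subset L^2$.

With $a_+=\max\{a,0\}$, put
$$\tau=|t|^{\frac1{2m}},\qquad \gamma=\frac{n(m-1)}{2m-1},\qquad 
\kappa=\begin{cases}0,&k=0,\\ \big(\nu-(m_n-k)_+\big)_+,&k\ge1.\end{cases}$$
Thus $n-2\kappa$ equals $n$ for $k\le(m-\nu)_+$, equals $2m_n+1-2k$ for $(m-\nu)_+<k\le m_n$, and equals $1$ for $k=m_n+1$.

**Theorem A** ([CHHZ, Theorems 1.3 and 1.4]). *Suppose that zero is of kind $k$, that $H$ has no positive eigenvalue, and that $|V(x)|\lesssim\langle x\rangle^{-\max\{4m-n,n\}-4k-4-\varepsilon}$ for some $\varepsilon>0$. Then for $t\ne0$ the operator $e^{-itH}P_{ac}(H)$ has an integral kernel satisfying*
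$$|K(t,x,y)|\lesssim(1+|t|)^{-\frac{n-2\kappa}{2m}}\big(1+|t|^{-\frac n{2m}}\big)\Big(1+\frac{|x-y|}\tau\Big)^{-\gamma}.$$

To state our version, define the integers
$$D=2m-n,\qquad q=D+\nu-(m_n-k)_+,\qquad \theta=\max\{2q+2,\ q+3\}.$$
Equivalently, $q=\min\{k,m_n\}-1+(m-\nu)_+$. It follows that
$$-\nu\le D\le 2q+1,\qquad -1\le q\le D+\nu. \tag{1}$$
We have $q=-1$ exactly when $k=0$ and $n>2m$. In all other cases $\kappa=(q-D)_+$.

**Theorem 1.** *Suppose that zero is of kind $k$, that $H$ has no positive eigenvalue, and that $|V(x)|\lesssim\langle x\rangle^{-n-2\theta-\varepsilon}$ for some $\varepsilon>0$. Then for $t\neq0$ the operator $e^{-itH}P_{ac}(H)$ has an integral kernel satisfying*
$$|K(t,x,y)|\lesssim\tau^{-n}\Big(1+\frac\tau{\langle x\rangle}\Big)^{\kappa}\Big(1+\frac\tau{\langle y\rangle}\Big)^{\kappa}\Big(1+\frac{|x-y|}\tau\Big)^{-\gamma}. \tag{2}$$

Theorem 1 contains Theorem A. Indeed, for $q\ge0$,
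$$n+2\theta\le n+4q+6\le\max\{4m-n,n\}+4k+4,$$
and for $q=-1$ both decay exponents equal $n+4$. Also, $\tau^{-n}(1+\tau)^{2\kappa}$ is comparable to the time factor in Theorem A.

### Previous work

For $m=1$, dispersive estimates in these dimensions go back to [JSS, We, RS, GS]. Threshold singularities in $\mathbb R^3$ were treated in [ES, Ya], and [Ya] describes their spatial profile. For $m=2$, the $L^1\to L^\infty$ bounds with resonances are in [EGT] for $n=3$ and in [SWY] for $n=1$. The regular case $2m<n<4m$, for scaling-critical potentials, is in [EGG].

The only proof of Theorem A that I know is the original one. It replaces the iteration of [JN] by a graded family of projections, a scheme also used in the later work [CSWY]. The resulting block matrix is inverted in six cases, using two Gram matrices and the Feshbach formula. The projected resolvent kernels are then estimated, and the oscillatory integrals are treated case by case. Additional cancellations between the incoming and outgoing resolvents are needed for a zero eigenvalue and for the regular case $n>2m$.

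### What is new

The main contribution is the low-energy proof, which needs none of that block structure or case analysis.

1. At imaginary energy, the imaginary part of the free resolvent controls all the relevant moments at once. A compactness argument then gives one estimate that covers every kind of resonance (Lemma 3).
2. After truncation, the operator to be inverted is meromorphic in the wave number, so a bound on one ray holds on every ray, with derivatives. Orders of poles are integers, which improves one exponent by the $\frac12$ that we need (Proposition 4).
3. A plane wave and the wave from a distant point source satisfy the same hypothesis, so one scattering estimate handles both (Lemmas 5 and 6).

The two weights in (2) come out of the proof at no cost. They show that the loss of time decay occurs only where $\min\{|x|,|y|\}\ll\tau$.

Several ingredients are borrowed. Weighting moments by powers of the wave number comes from [CHHZ], which also rotates its leading block matrix to negative energy. Bounding the order of a pole by self-adjointness along a ray is familiar for compactly supported potentials [DZ, Ch. 3]. The factorization (10) is the classical eigenfunction expansion [Ag], and its operator form is used for dispersive estimates in [EGG]. The high-energy argument is the usual Born expansion of [RS, GS], as in [CHHZ]. No result of [CHHZ] is used.

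## 2. Preliminaries

The hypotheses of Theorem 1 are in force from now on.

### Notation and quoted results

For a scalar-, vector- or operator-valued function $a$ on an interval of $\lambda>0$, we write
$$a=\mathcal O(A)\quad\text{if } a\in C^2\text{ and }\ \|(\lambda\partial_\lambda)^ja(\lambda)\|\lesssim A(\lambda)\ \text{ for } j=0,1,2.$$
Constants are uniform in all parameters other than $m,n,V$. These bounds multiply. If $a=\mathcal O(1)$ and $a^{-1}$ is bounded, then $a^{-1}=\mathcal O(1)$. The symbols $O$ and $o$ have their usual meaning.

Write $V=Uv^2$, with $v=|V|^{1/2}$ and $U(x)\in\{\pm1\}$. Let $\|\cdot\|$ be the $L^2$ norm or the operator norm on $L^2$. Put
$$(f,g)=\int fg,\qquad v_\alpha=x^\alpha v,\qquad \mu_\alpha(\psi)=(\psi,v_\alpha).$$

Besides van der Corput's lemma [St, Ch. VIII], we quote three classical results.

**(Q1)** *Limiting absorption* ([Ag], [Hö, Ch. XIV]). Suppose that $|V|\lesssim\langle x\rangle^{-1-\varepsilon}$ and $H$ has no positive eigenvalue. For $s>\frac12$, the operators $(H_0-z)^{-1}$ and $(H-z)^{-1}$ from $L^2_s$ to $L^2_{-s}$ extend continuously from $\operatorname{Im}z>0$ to $z\in(0,\infty)$.

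**(Q2)** *The free Laplacian at high energy* ([Ag, JK]; see also [FSWY, §3]). For $s>j+\frac12$, $\operatorname{Im}\mu\ge0$ and $|\mu|\ge c>0$,
$$\|\partial_\mu^j(-\Delta-\mu^2)^{-1}\|_{L^2_s\to L^2_{-s}}\lesssim_c|\mu|^{-1}.$$

**(Q3)** *The meromorphic Fredholm theorem* ([ReS, Theorem XIII.13]). Let $C(\lambda)$ be a meromorphic family of compact operators on a connected open set, with principal parts of finite rank. If $I+C(\lambda)$ is invertible at one point, then its inverse is meromorphic.

### The free resolvent

For $0\le\arg\lambda\le\pi/(4m)$ and $\lambda\ne0$, let $R_0=(H_0-\lambda^{2m})^{-1}$ and $R=(H-\lambda^{2m})^{-1}$. For $\lambda>0$ these are the boundary values in (Q1). With $\zeta=e^{i\pi/m}$, partial fractions give
$$R_0=\frac{\lambda^{2-2m}}m\sum_{l=0}^{m-1}\zeta^{2l}\big(-\Delta-(\zeta^l\lambda)^2\big)^{-1}. \tag{3}$$

The convolution kernel of $(-\Delta-\mu^2)^{-1}$ is $\mu^{n-2}h(\mu|z|)$, where $h(s)=\frac i4(2\pi s)^{1-n/2}H^{(1)}_{n/2-1}(s)$. Since $n$ is odd, $h(s)$ is $e^{is}s^{-\nu}$ times a polynomial in $1/s$. This Hankel function is a linear combination of $J_{\pm(n/2-1)}$, so the Laurent series of $h$ contains only the powers $s^{2j}$ with $j\ge0$ and $s^{2j-n}$ with $j\ge1$. Since $\sum_l\zeta^{2jl}=0$ unless $m\mid j$, the kernel of $R_0$ is
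$$R_0(z)=\lambda^{-D}F(\lambda|z|),\qquad F(s)=\frac1m\sum_{l=0}^{m-1}\zeta^{ln}h(\zeta^ls)=\sum_{j\ge0}a_js^{2j}+\sum_{j\ge0}b_js^{D+2mj}. \tag{4}$$
Put $G(z)=b_0|z|^D$. The coefficient of $\lambda^0$ in $(H_0-\lambda^{2m})R_0=\delta$ gives $H_0G=\delta$.

For $\lambda>0$ and $z\ne0$ we obtain
$$e^{-i\lambda|z|}\lambda^{D-|\alpha|}\,\partial_z^\alpha R_0(z)=
\begin{cases}\mathcal O\big(1+(\lambda|z|)^{D-|\alpha|}\big)&\text{always},\\ \mathcal O\big((\lambda|z|)^{-\nu}\big)&\text{if }\lambda|z|\ge\frac12\text{ or }\alpha=0.\end{cases} \tag{5}$$
For small $\lambda|z|$ this follows from the series in (4) and $D\ge-\nu$. For large $\lambda|z|$ it follows from the closed form of $h$, the terms with $l\ge1$ being exponentially small.

### Two elementary tools

For $0\le a\le\nu$ and $0<s\le1$,
$$\big\|\langle z\rangle^\theta v(z)\,|x-sz|^{-a}\big\|_{L^2_z}\lesssim(s+|x|)^{-a}. \tag{6}$$
Replacing $x$ by $x/s$ reduces this to $s=1$. We have $\langle z\rangle^{2\theta}v^2\lesssim\langle z\rangle^{-n-\varepsilon}$, which handles the region $|x-z|\ge\langle x\rangle/2$. In the remaining region use $\langle z\rangle\ge\langle x\rangle/2$ and $2a<n$.

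Next, let $\Phi$ be $R_0$ or $G$. For $\psi\in L^2$, $x\neq0$ and $0\le j\le\min\{q+1,D+\nu\}$, Taylor's formula gives
$$\begin{aligned}(\Phi*v\psi)(x)={}&\sum_{|\alpha|<j}\frac{(-1)^{|\alpha|}}{\alpha!}\mu_\alpha(\psi)\,\partial^\alpha\Phi(x)\\ &+\sum_{|\alpha|=j}\frac{(-1)^j}{\alpha!}\iint\partial^\alpha\Phi(x-sz)\,v_\alpha(z)\psi(z)\,dz\,d\sigma_j(s).\end{aligned} \tag{7}$$
Here $\sigma_0=\delta_1$ and, for $j\geq1$, $d\sigma_j=j(1-s)^{j-1}ds$. These are probability measures on $[0,1]$. The singularity of $\Phi$ is harmless. If $n\ge3$, the segment from $x$ to $x-z$ misses $0$ for almost every $z$. If $n=1$, then $\Phi\in W^{2m-1,\infty}_{\rm loc}$ and $j\le2m-1$.

### The spectral density

Put
$$M=U+vR_0v,\qquad T=vM^{-1}v,\qquad M_0=U+vGv.$$
The operator $vGv$ is Hilbert–Schmidt, by (1) and (6). The resolvent identity and (Q1) show that $M^{-1}=U-UvRvU$ exists and is continuous for $\lambda>0$, and that $R=R_0-R_0TR_0$.

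By (Q1) and Weyl's theorem, $P_{ac}(H)=\mathbf 1_{(0,\infty)}(H)$. For $\varphi\in C_c(0,\infty)$, Stone's formula says that $\varphi(H)$ has the kernel
$$\int_0^\infty\varphi(\lambda^{2m})E(\lambda;x,y)\,d\lambda,\qquad E=\frac{2m}\pi\lambda^{2m-1}\operatorname{Im}R(x,y). \tag{8}$$
The function $E$ is symmetric in $x$ and $y$. If $E_0$ denotes the free density, then
$$E-E_0=-\frac{2m}\pi\lambda^{2m-1}\operatorname{Im}(R_0TR_0)(x,y). \tag{9}$$

Let $e_\omega(x)=e^{i\lambda\omega\cdot x}$ and $u_\omega=e_\omega-R_0Te_\omega$. We also have
$$E(\lambda;x,y)=\frac{\lambda^{2\nu}}{(2\pi)^n}\int_{S^{n-1}}u_\omega(x)\overline{u_\omega(y)}\,d\omega. \tag{10}$$
For $V=0$ this is Fourier inversion. In general put $\Omega=I-R_0T$, so that $R=\Omega R_0$. At nonreal energy,
$$R-R^*=2i\operatorname{Im}(\lambda^{2m})\,RR^*=\Omega(R_0-R_0^*)\Omega^*.$$
For $f\in C_c^\infty$, the function $\Omega^*f$ converges in $L^2_{n/2+1}$ as $\lambda$ approaches the positive axis. So the identity between the outer terms passes to the limit, and the free case gives (10). Both sides of (10) are continuous in $(x,y)$, so it holds everywhere.

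## 3. The threshold

Let $b=D-q-1$, and let $\mathcal P$ be the space of polynomials of degree at most $b$. If $b<0$, then $\mathcal P=\{0\}$. The next lemma is the only place where (Z) is used.

**Lemma 2.** *Let $k<m_n$. If $\psi\in L^2$ satisfies $M_0\psi\in v\mathcal P$ and $\mu_\alpha(\psi)=0$ for $|\alpha|\le q$, then $\psi=0$.*

*Proof.* Here $b=m_n-k-\nu-1\ge-\nu$ and $q+1\le D+\nu$. Write $M_0\psi=vP$ with $P\in\mathcal P$, and put $\phi=P-G*(v\psi)$. This function is locally bounded and satisfies $v\phi=U\psi$. Since $b<2m$, we have $H_0\phi=-v\psi=-V\phi$.

Apply (7) with $\Phi=G$ and $j=q+1$. Only the remainder survives, and in it $|\partial^\alpha G(x-sz)|\lesssim|x-sz|^b$. If $b\le0$, use (6). If $b>0$, use $|x-sz|\le\langle x\rangle\langle z\rangle$ and $q+1+b=D\le\theta$. In both cases Cauchy–Schwarz gives $|\phi(x)|\lesssim\langle x\rangle^b$.

Thus $\phi\in W_{-n/2-b}=W_{k-m_n+1/2}$. By (Z), $\phi=0$, and so $\psi=0$. ∎

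Suppose first that $q=-1$. Then Lemma 2 says that $M_0$ is injective, hence invertible by the Fredholm alternative. By (4), $(s\partial_s)^j(F(s)-b_0s^D)=O(1+s^2)$ for $s>0$ and $j\le2$. Since $\theta=2$, the Hilbert–Schmidt norm gives $M-M_0=\mathcal O(\lambda^{-D})$, where $-D\ge1$. Therefore
$$M^{-1}=\mathcal O(1)\quad\text{for small }\lambda>0,\text{ if }q=-1. \tag{11}$$

For the rest of this section let $q\ge0$, and put
$$J=q+\tfrac12,\qquad p=2J-D.$$
Then $0\le p\le2m$, and $p=2m$ if $k\ge m_n$.

Let $F_*$ consist of the terms of the series (4) of degree at most $2q+1$. Define $N(\lambda)$ like $M(\lambda)$, with $F_*$ in place of $F$. Expanding $|x-y|^{2j}$ into monomials gives
$$N(\lambda)\psi=M_0\psi+\sum_{|\alpha|+|\beta|\le2q}a_{\alpha\beta}\,\lambda^{|\alpha|+|\beta|-D}\mu_\alpha(\psi)\,v_\beta+\lambda^{2m}N_1\psi, \tag{12}$$
with constants $a_{\alpha\beta}$ and a Hilbert–Schmidt operator $N_1$, which vanishes unless $p=2m$. We will not need their values.

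In the sector $0\le\arg s\le\pi/(4m)$ we have $(s\partial_s)^j(F-F_*)=O(|s|^{2q+2})$ for $j\le2$. For $|s|\ge1$ this holds because $F,F',F''$ are bounded there and $2q+2\ge2$. Since $\langle x\rangle^{2q+2}v\in L^2$, it follows that
$$M-N=O(|\lambda|^{p+1})\ \text{ in the sector},\qquad M-N=\mathcal O(\lambda^{p+1})\ \text{ for }\lambda>0. \tag{13}$$

**Lemma 3.** *Let $\lambda=re^{i\pi/(4m)}$ with $r>0$ sufficiently small. Suppose that $\psi,f\in L^2$ and $c_\alpha\in\mathbb C$ satisfy*
$$N(\lambda)\psi=r^p\Big(f+\sum_{|\alpha|\le q}r^{|\alpha|-J}c_\alpha v_\alpha\Big). \tag{14}$$
*Then*
$$\|\psi\|+\sum_{|\alpha|\le q}r^{|\alpha|-J}|\mu_\alpha(\psi)|\lesssim\|f\|+\sum_{|\alpha|\le q}|c_\alpha|. \tag{15}$$

*Proof.* Otherwise there is a sequence of solutions of (14) along which $r\to0$, the left side of (15) equals $1$, and the right side tends to $0$. We suppress the index of the sequence and write $g=v\psi$.

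*Step 1: the moments are small.* Pairing (14) with $\bar\psi$ and using (13) gives $(M\psi,\bar\psi)=o(r^p)$. Since $\lambda^{2m}=ir^{2m}$ and $U$ is real, the imaginary part of this relation is
$$r^{2m}\|R_0g\|^2=\frac1{(2\pi)^n}\int\frac{r^{2m}|\hat g(\xi)|^2}{|\xi|^{4m}+r^{4m}}\,d\xi=o(r^p). \tag{16}$$
Keeping only $|\xi|\le r$ and rescaling, we get
$$\int_{|\xi|\le1}|\hat g(r\xi)|^2\,d\xi=o(r^{p+D})=o(r^{2J}).$$
On the unit ball,
$$\hat g(r\xi)=\sum_{|\alpha|\le q}\frac{(-ir\xi)^\alpha}{\alpha!}\mu_\alpha(\psi)+O(r^{q+1}).$$
The monomials are linearly independent and $q+1>J$, so
$$\mu_\alpha(\psi)=o(r^{J-|\alpha|}) \tag{17}$$
for $|\alpha|\le q$. By our normalization, $\|\psi\|\to1$. Relation (17) also holds for $q<|\alpha|\le2q$, because then the exponent is negative and $\mu_\alpha(\psi)$ is bounded.

*Step 2: passage to the limit.* Insert (12) and (17) into (14). Since $p-J=J-D$ and $p\geq0$,
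$$M_0\psi=\sum_{|\beta|\le2q}o\big(r^{|\beta|+J-D}\big)\,v_\beta+o(1)\quad\text{in }L^2.$$
The exponent is positive when $|\beta|>b$. Hence $(I-\Pi)M_0\psi\to0$, where $\Pi$ is the orthogonal projection onto $v\mathcal P$. The operator $(I-\Pi)M_0$ is $U$ plus a compact operator, so a subsequence of the $\psi$ converges in norm. Its limit $\psi_*$ satisfies
$$\|\psi_*\|=1,\qquad M_0\psi_*\in v\mathcal P,\qquad\mu_\alpha(\psi_*)=0\quad(|\alpha|\le q).$$

If $k<m_n$, this contradicts Lemma 2. If $k\ge m_n$, then $p=2m$ and $\mathcal P=\{0\}$. In that case (16) gives $\|R_0g\|\to0$, so $g=(H_0-\lambda^{2m})R_0g\to0$ as a distribution. Thus $v\psi_*=0$ and $U\psi_*=M_0\psi_*=0$, which is again a contradiction. ∎

**Proposition 4.** *For small $\lambda>0$ and $|\alpha|,|\beta|\le q$,*
$$M^{-1}=\mathcal O(\lambda^{D-2q-1}),\qquad M^{-1}v_\alpha=\mathcal O(\lambda^{D-q-|\alpha|}),\qquad(M^{-1}v_\alpha,v_\beta)=\mathcal O(\lambda^{D-|\alpha|-|\beta|}). \tag{18}$$

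*Proof.* For $\lambda$ as in Lemma 3, the operator $N$ is injective and equals $U$ plus a compact operator, so it is invertible. Apply the lemma first with all $c_\alpha=0$, and then with $f=0$ and a single nonzero $c_\alpha$. Along the ray this gives
$$\|N^{-1}\|\lesssim r^{D-2q-1},\qquad\|N^{-1}v_\alpha\|\lesssim r^{D-q-|\alpha|-\frac12},\qquad|(N^{-1}v_\alpha,v_\beta)|\lesssim r^{D-|\alpha|-|\beta|}.$$

By (12), $N$ is a Laurent polynomial in $\lambda$ with principal part of finite rank. By (Q3), $N^{-1}$ is meromorphic at $0$. If a Banach-space-valued function is meromorphic at $0$ and is $O(|\lambda|^a)$ along one ray, then its Laurent series contains only powers $\lambda^j$ with $j\ge\lceil a\rceil$. It is therefore $\mathcal O(\lambda^{\lceil a\rceil})$ for small $\lambda>0$. This proves (18) with $N$ in place of $M$; the rounding removes the $\frac12$.

By (13), $N^{-1}(M-N)=\mathcal O(\lambda)$. Hence
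$$M^{-1}=\big(I+N^{-1}(M-N)\big)^{-1}N^{-1}=\mathcal O(1)\,N^{-1},$$
which gives the first two bounds. Both $M$ and $N$ are symmetric for the bilinear form $(\cdot,\cdot)$, so the third follows from
$$\big((N^{-1}-M^{-1})v_\alpha,v_\beta\big)=\big((M-N)M^{-1}v_\alpha,N^{-1}v_\beta\big)=\mathcal O(\lambda^{D+2-|\alpha|-|\beta|}).\qquad∎$$

## 4. The spectral density at low energy

Now let $q\ge-1$. Fix $\lambda_0\in(0,1)$ such that (11) or (18), as appropriate, holds on $(0,\lambda_0)$. Put
$$w(s)=(1+1/s)^\kappa,\qquad A_\rho(\lambda)=\lambda^{2\nu}(1+\lambda\rho)^{-\nu}.$$
For $\lambda\le1$ and $0\le s\le1$, the triangle inequality gives
$$e^{i\lambda|x-sz|}=e^{i\lambda|x|}\,\mathcal O(\langle z\rangle^2). \tag{19}$$

Call a family of functions $f=f_\lambda$, defined on a subinterval of $(0,\lambda_0)$, *slow* if
$$vf=\sum_{|\alpha|\le q}\mathcal O(\lambda^{|\alpha|})\,v_\alpha+\mathcal O(\lambda^{q+1}).$$
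Here the coefficients are scalars and the last term is measured in $L^2$.

**Lemma 5.** *The plane waves $e_\omega$ are slow. On the interval where $\lambda|y|\ge1$, so is*
$$f_y(z)=e^{-i\lambda|y|}\lambda^D(\lambda|y|)^\nu R_0(y-z).$$
*The bounds are uniform in $\omega$ and $y$.*

*Proof.* Subtract the Taylor polynomial of degree $q$ at $z=0$. In both cases its coefficients are $\mathcal O(\lambda^{|\alpha|})$; for $f_y$ this is (5). For $e_\omega$ the remainder is $\mathcal O(\lambda^{q+1}\langle z\rangle^{q+3})$. For $f_y$ we claim that it is
$$\mathcal O\Big(\lambda^{q+1}\langle z\rangle^{q+3}\big(1+|y|^\nu|y-z|^{-\nu}\big)\Big).$$

If $|z|\le|y|/2$, then $|y-sz|\ge|y|/2$ for $0\le s\le1$, and the claim follows from the integral form of the remainder, (5) and (19). If $|z|>|y|/2$, then $\lambda|z|\ge\frac12$, and the polynomial and $f_y=\mathcal O(\langle z\rangle^2|y|^\nu|y-z|^{-\nu})$ satisfy the bound separately.

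Now multiply by $v$ and use (6), noting that $q+3\le\theta$. ∎

**Lemma 6.** *If $f$ is slow, then $(R_0Tf)(x)=e^{i\lambda|x|}\,\mathcal O\big(w(\lambda\langle x\rangle)\big)$.*

*Proof.* Let $\psi=M^{-1}vf$, so that $R_0Tf=R_0*(v\psi)$.

If $q=-1$, then $\psi=\mathcal O(1)$ by (11), and $R_0(z)=e^{i\lambda|z|}\mathcal O(1+|z|^D)$ by (5). The claim follows from (19), (6) and Cauchy–Schwarz.

Let $q\ge0$. Proposition 4 and the definition of slowness give
$$\psi=\mathcal O(\lambda^{D-q}),\qquad\mu_\alpha(\psi)=(vf,M^{-1}v_\alpha)=\mathcal O(\lambda^{D-|\alpha|})\quad(|\alpha|\le q). \tag{20}$$
Since $\kappa=(q-D)_+$, formula (5) gives
$$\partial^\alpha R_0(z)=e^{i\lambda|z|}\,\mathcal O\big(\lambda^{|\alpha|-D}w(\lambda|z|)\big)\quad(|\alpha|\le q).$$
Insert these bounds into (7) with $j=q$. The powers of $\lambda$ cancel in every term. For the remainder use (19), Cauchy–Schwarz and
$$\big\|\langle z\rangle^{q+2}v(z)\,w(\lambda|x-sz|)\big\|_{L^2_z}\lesssim w(\lambda|x|),$$
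which follows from (6) because $\kappa\le\nu$. This proves the claim for $|x|\ge1$.

For $|x|<1$, translate $v$, $\psi$ and $x$ by a fixed vector of length $2$, and apply the same calculation. The decay of $v$ is preserved. So is (20), because each new moment is a combination of old moments of the same or lower order. ∎

**Proposition 7.** *On $(0,\infty)$, with $\rho=|x-y|$,*
$$E_0=\sum_\pm e^{\pm i\lambda\rho}\,\mathcal O(A_\rho).$$
*On $(0,\lambda_0)$, with $\rho=|x|+|y|$,*
$$E-E_0=\sum_\pm e^{\pm i\lambda\rho}\,\mathcal O\big(A_\rho\,w(\lambda\langle x\rangle)\,w(\lambda\langle y\rangle)\big).$$

*Proof.* A smooth cutoff in $\lambda\rho$ is $\mathcal O(1)$, so we may treat $\lambda\rho\le4$ and $\lambda\rho\ge2$ separately.

Let $\lambda\rho\le4$. Then $e^{\pm i\lambda\rho}=\mathcal O(1)$ and $A_\rho\sim\lambda^{2\nu}$. For either choice of $\rho$, the free case of (10) gives $E_0=\mathcal O(\lambda^{2\nu})$. For $\rho=|x|+|y|$, Lemmas 5 and 6 give $u_\omega(x)=\mathcal O(w(\lambda\langle x\rangle))$, and likewise at $y$. The bound for $E$ follows from (10).

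Let $\lambda\rho\ge2$. The claim for $E_0$ follows from (8) and (5), since $2m-1-D=2\nu$. For the second claim we may assume by symmetry that $|y|\ge|x|$. Then $\lambda|y|\ge1$ and $|y|\sim\rho$. Lemmas 5 and 6 give
$$\begin{aligned}\lambda^{2m-1}(R_0TR_0)(x,y)&=e^{i\lambda|y|}\lambda^{2\nu}(\lambda|y|)^{-\nu}(R_0Tf_y)(x)\\&=e^{i\lambda\rho}\,\mathcal O\big(A_\rho\,w(\lambda\langle x\rangle)\big).\end{aligned}$$
Now use (9). ∎

## 5. The spectral density at high energy

**Proposition 8.** *For $\lambda\ge\lambda_0/2$, the function $\lambda^{2m-1}(R_0TR_0)(x,y)$ is an integral of functions $e^{i\lambda\rho}\mathcal O(A_\rho)$ with $\rho\ge|x-y|$. The measure of integration is independent of $\lambda$, and its total variation is bounded uniformly in $x$ and $y$.*

*Proof.* Let $Q=vR_0v$. By (3) and (Q2), $\|\partial_\lambda^jQ\|\lesssim\lambda^{-1}$ for $j\le2$. By continuity and a Neumann series, $M^{-1}$ is bounded on $[\lambda_0/2,\infty)$. Hence so are its first two derivatives. Iterating $M^{-1}=U-UQM^{-1}$ gives
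$$T=V-VR_0V+vSv,\qquad S=(UQ)^2M^{-1}.$$
We have $\|\partial_\lambda^jS\|\lesssim\lambda^{-2}$ for $j\le2$. In this range of $\lambda$, (5) and $\nu\le2m-1$ also give
$$R_0(z)=e^{i\lambda|z|}\mathcal O(\lambda^{\nu+1-2m}|z|^{-\nu}),\qquad\lambda^{\nu+1-2m}\lesssim1,\qquad\lambda^\nu\lesssim(1+\rho)^\nu A_\rho. \tag{21}$$

*The first two terms.* For $j=1,2$, put $z_0=x$, $z_{j+1}=y$, $r_l=|z_l-z_{l+1}|$ and $\rho=r_0+\dots+r_j\ge|x-y|$. By (21) and $1+\rho\le\prod_l(1+r_l)$,
$$\lambda^{2m-1}\big(R_0(VR_0)^j\big)(x,y)=\int e^{i\lambda\rho}\,\mathcal O(A_\rho)\prod_{l=0}^j(1+r_l^{-1})^\nu\prod_{l=1}^jV(z_l)\,dz_l.$$
By (6), $\sup_x\|v\,(1+|x-\cdot|^{-1})^\nu\|<\infty$. Cauchy–Schwarz in $z_1$, and then in $z_2$ if $j=2$, bounds the total variation.

*The last term.* Put $g_x=e^{-i\lambda|x|}vR_0(x-\cdot)$. By (21) and (6),
$$\|\partial_\lambda^jg_x\|\lesssim\lambda^{\nu+1-2m}\langle x\rangle^{-\nu}\qquad(j\le2).$$
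The decay $\lambda^{-2}$ of $S$ absorbs the factors of $\lambda$ in $(\lambda\partial_\lambda)^j$. With $\rho=|x|+|y|$, this term therefore equals
$$e^{i\lambda\rho}\lambda^{2m-1}(Sg_y,g_x)=e^{i\lambda\rho}\,\mathcal O\big(\lambda^\nu\langle x\rangle^{-\nu}\langle y\rangle^{-\nu}\big)=e^{i\lambda\rho}\,\mathcal O(A_\rho).\qquad∎$$

## 6. Integration over the spectrum

Fix a nonnegative $\eta\in C_c^\infty(\frac12,2)$ with $\sum_{L\in2^{\mathbb Z}}\eta(\lambda/L)=1$ for $\lambda>0$. Set $w(\infty)=1$.

**Lemma 9.** *Let $X,Y\in(0,\infty]$, and let $\rho\in[0,\infty)$ satisfy $\rho\le X+Y$. If $a=\mathcal O(A_\rho\,w(\lambda X)\,w(\lambda Y))$ on $(0,\infty)$, then*
$$\sum_{L\in2^{\mathbb Z}}\Big|\int_0^\infty e^{-it\lambda^{2m}\pm i\rho\lambda}a(\lambda)\,\eta\Big(\frac{\tau\lambda}L\Big)d\lambda\Big|\lesssim\tau^{-n}\,w\Big(\frac X\tau\Big)w\Big(\frac Y\tau\Big)\Big(1+\frac\rho\tau\Big)^{-\gamma}.$$

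*Proof.* By scaling and symmetry we may assume that $|t|=1$ and $X\ge Y$.

The trivial bound for the $L$-th integral is $B_L=L\,A_\rho(L)\,w(LX)\,w(LY)$. After the substitution $\lambda=Ls$, the phase is $-tL^{2m}s^{2m}\pm L\rho s$. Call $L$ *critical* if $C^{-1}\rho\le L^{2m-1}\le C\rho$, where $C=C(m)$ is large. The number of critical $L$ is bounded, and for each of them van der Corput's lemma bounds the integral by a constant times $(1+L)^{-m}B_L$.

For every other $L$, the first derivative of the phase has size $\gtrsim L^{2m}+L\rho$ and the higher derivatives are $O(L^{2m})$. Two integrations by parts then bound the integral by a constant times $(1+L^{2m}+L\rho)^{-2}B_L$.

To sum these bounds we use $w(LZ)\le w(Z)(1+1/L)^\nu$, which holds for every $Z\in(0,\infty]$.

*Case $\rho\le1$.* Here $B_L\le w(X)w(Y)\,L(1+L)^{2\nu}$, and the critical $L$ are $\lesssim1$. Since $n<4m$, the sum is
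$$\lesssim w(X)w(Y)\sum_LL(1+L)^{2\nu-4m}\lesssim w(X)w(Y).$$

*Case $\rho>1$.* Since $X\ge\rho/2$, we have $(1+L\rho)^{-\nu}w(LX)\lesssim(L\rho)^{-\nu}$. Hence
$$B_L\lesssim w(Y)\,\rho^{-\nu}L(1+L)^\nu.$$
Since $\nu<2m$, the noncritical $L$ contribute
$$\lesssim w(Y)\,\rho^{-\nu}\Big(\sum_{L\le1}\frac L{(1+L\rho)^2}+\sum_{L>1}\frac{L^{\nu+1}}{L^{2m}\cdot L\rho}\Big)\lesssim w(Y)\,\rho^{-\nu-1}.$$
This is enough, because $\nu+1>n/2>\gamma$. The critical $L\sim\rho^{1/(2m-1)}$ contribute
$$\lesssim w(Y)\,\rho^{-\nu+\frac{\nu+1-m}{2m-1}}=w(Y)\,\rho^{-\gamma}.\qquad∎$$

**Proof of Theorem 1.** By (8), $e^{-itH}P_{ac}(H)$ is the strongly convergent sum, over $L\in2^{\mathbb Z}$, of the operators with kernels
$$K_L(t,x,y)=\int_0^\infty e^{-it\lambda^{2m}}E(\lambda;x,y)\,\eta(\tau\lambda/L)\,d\lambda.$$
Choose a smooth function $\chi$ equal to $1$ on $(0,\lambda_0/2]$ and to $0$ on $[3\lambda_0/4,\infty)$. Write
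$$E=E_0+\chi\,(E-E_0)+(1-\chi)(E-E_0).$$
Proposition 7 describes the first two terms, and (9) with Proposition 8 describes the third. Apply Lemma 9 with $(X,Y)=(\langle x\rangle,\langle y\rangle)$ to the second term, and with $X=Y=\infty$ to the other two.

In every application $\rho\ge|x-y|$, so $\sum_L|K_L|$ is bounded by a constant times the right side of (2). By dominated convergence against test functions, $K=\sum_LK_L$ is the kernel of $e^{-itH}P_{ac}(H)$. ∎
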